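# A short proof of the stability of KAM tori for the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short, self-contained proof of the theorem of Cong, Liu and Yuan on the long time stability of KAM tori for the one-dimensional nonlinear Schrödinger equation. A single iteration, whose step is one application of the contraction principle, yields both the tori and their stability.*

## 1 Introduction

The nonlinear Schrödinger equation (NLS) has been a test case for infinite dimensional KAM theory from the start. Two kinds of results concern us.

*Existence and linear stability.* In one space dimension, linearly stable invariant tori were constructed by Kuksin [K] and by Kuksin–Pöschel [KP]. In higher dimensions, existence is due to Bourgain [B] and linear stability to Eliasson–Kuksin [EK].

*Long time stability.* Answering a question of Eliasson, Cong, Liu and Yuan [CLY] showed that a solution starting $\delta$-close to such a torus stays $2\delta$-close for a time $\delta^{-\mathcal M}$. Their proof has three stages:

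1. a calculus of tame norms for Poisson brackets and flows;
2. a KAM iteration on a fixed neighborhood of the torus;
3. a partial Birkhoff normal form in the manner of Bambusi–Grébert [BG].

The later results for the wave equation [CGL], for NLS in higher dimensions [HSY] and for the derivative NLS [HXY] also use a KAM iteration followed by a Birkhoff normal form.

We give a proof with only one iteration. It uses no KAM theorem or normal form theorem from the literature. As in [CLY], consider
$$
\mathrm i u_t=u_{xx}-M_\xi u+\varepsilon|u|^2u,\qquad u(t,0)=u(t,\pi)=0, \tag{1.1}
$$
where $M_\xi\sin jx=\xi_j\sin jx$ and $\xi\in\Pi=\prod_{j\ge1}[1/j,2/j]$. Equip $\Pi$ with the sup-distance and the product probability measure $\operatorname{Meas}$. Write $u=\sum u_j\phi_j$ with $\phi_j=\sqrt{2/\pi}\sin jx$. The space $H_0^p$ is defined by the norm $\|u\|_p^2=\sum j^{2p}|u_j|^2$, and $\operatorname{dist}$ is the corresponding distance.

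**Theorem 1.1.** *Let $J\subset\mathbb N=\{1,2,\dots\}$ have $n\geq1$ elements, let $\zeta\in[1,2]^J$, let $p\ge450$, and put $M=\lfloor\sqrt{p/50}\rfloor-2$. There are $\varepsilon_0,\delta_0,C>0$, depending only on $J$ and $p$, with the following property. For $0<\varepsilon<\varepsilon_0$ there is a closed set $\tilde\Pi\subset\Pi$ with $\operatorname{Meas}\tilde\Pi\ge1-C\varepsilon^{1/4}$ such that, for every $\xi\in\tilde\Pi$:*

*(a) Equation (1.1) has an $n$-dimensional KAM torus $\mathcal T_\xi\subset H^p_0$. That is, $\mathcal T_\xi$ is an analytically embedded invariant torus carrying a linear flow with Diophantine frequency. It is $C\varepsilon^{1/4}$-close to the torus $\{|u_j|=\zeta_j\ (j\in J),\ u_j=0\ (j\notin J)\}$.*

*(b) If $0<\delta<\delta_0$ and $\operatorname{dist}(u(0),\mathcal T_\xi)\le\delta$, then the solution $u(t)$ exists and satisfies*
$$
\operatorname{dist}(u(t),\mathcal T_\xi)\le(1+C\varepsilon^{1/4})\,\delta\le2\delta\qquad\text{for all }|t|\le\delta^{-M}.
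$$

With $J=\{1,\dots,n\}$, this contains Theorem 1.1 of [CLY] (arXiv version). Indeed, the hypothesis $p\ge8(\mathcal M+7)^4+1$ made there implies $p\ge50(\mathcal M+3)^2$, hence $M\ge\mathcal M$. For $p<450$ that theorem asserts only existence, which follows from the case $p=450$.

Note that $p$ need only grow quadratically with the stability exponent, and that $\tilde\Pi$ does not depend on $\delta$. Our argument uses the reversibility of (1.1) in place of its Hamiltonian structure. It therefore does not reprove the abstract theorems of [CLY] for non-reversible Hamiltonians.

In §2 we fix notations and state an abstract theorem, and in §3 we explain the ideas and their sources. In §4 we prove two lemmas on our norm. The abstract theorem is proved in §5, and Theorem 1.1 in §6.

## 2 Some notations and the abstract result

### 2.1 Some notations

The letter $C$ denotes positive constants depending only on $J$ and $p$. For an integer vector, $|\cdot|$ is the $\ell^1$-norm.

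Let $\mathcal A=\mathbb N\cup\{-j:j\in\mathbb N\setminus J\}$. For $a\in\mathcal A$ put $a^*=a$ if $a\in J$, and $a^*=-a$ otherwise. We use coordinates $w=(\theta,v)\in\mathbb C^J\times\mathbb C^{\mathcal A}$, given by
$$
\begin{aligned}
u_j&=(\zeta_j+v_j)e^{\theta_j},&\bar u_j&=(\zeta_j+v_j)e^{-\theta_j}&&(j\in J),\\
u_j&=v_j,&\bar u_j&=v_{-j}&&(j\notin J).
\end{aligned}\tag{2.1}
$$
Let $S(\theta,v)=(-\theta,(v_{a^*})_a)$, and call $w$ *real* if $\bar w=Sw$. Thus real points have $\theta\in\mathrm i\mathbb R^J$. For $K\ge1$ put
$$
\rho_K(j)=j\max(1,j/K)^{p-1},\qquad
\|v\|_{[K]}^2=\sum_{a\in J}\rho_K(a)^2|v_a|^2+\tfrac12\sum_{a\in\mathcal A\setminus J}\rho_K(|a|)^2|v_a|^2 .
$$
Write $\|v\|=\|v\|_{[1]}$ and $\|w\|=|\theta|_\infty+\|v\|$. On real points with $\|v\|\le1/2$, formula (2.1) defines a Lipschitz map $u=\chi(w)$ into $H_0^p$, and
$$
\|\chi(\theta,v)-\chi(\theta',v')\|_p\ge\|v-v'\|,\quad\text{with equality if }\theta=\theta'. \tag{2.2}
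$$

**Definition 2.1.** A *field* $X=(X^\theta,X^v)$ on a closed set $\Pi'\subset\Pi$ is a family of formal series
$$
X^b=\sum_{k,m}X^b_{km}\,e^{k\cdot\theta}v^m ,
$$
one for each coordinate $b$ of $w$. Here $k\in\mathbb Z^J$, and $m$ is a finitely supported multi-index. The coefficients are **real** Lipschitz functions of $\xi\in\Pi'$, with the algebra norm $|c|_*=\sup|c|+\operatorname{Lip}c$. The *majorant* of $X$ is
$$
\underline X^b(s,v)=\sum_{k,m}|X^b_{km}|_*\,e^{s|k|}v^m\qquad(v_a\ge0\text{ for all }a),
$$
and its *norm* is
$$
|X|_{s,r}=\sup_{K\ge1}\ \sup_{v\ge0,\ \|v\|_{[K]}\le sr}\ \max\Big\{|\underline X^\theta(s,v)|_\infty,\ r^{-1}\|\underline X^v(s,v)\|_{[K]}\Big\}.
$$

The fields of finite norm form a Banach space. For fixed $\xi$, each of them converges absolutely and defines a bounded analytic map on $\{|\operatorname{Re}\theta|_\infty<s,\ \|v\|<sr\}$. The norm increases with $s$. Multiplying each term by its own factor of norm at most $B$ multiplies $|X|_{s,r}$ by at most $B$. In particular, deleting terms does not increase the norm.

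**Definition 2.2.** A field $X$ is *reversible* if $X\circ S=-SX$. A field $F$ is *equivariant* if $F\circ S=SF$.

Since the coefficients are real, $\mathrm iX$ and $F$ then take real values at real points.

Given real frequencies $\lambda=(\lambda_j)_{j\ge1}$, put $\omega=(\lambda_j)_{j\in J}$. Put $\Omega_j=0$ for $j\in J$ and $\Omega_{\pm j}=\pm\lambda_j$ for $j\notin J$. Define the reversible field
$$
A_\lambda(\theta,v)=\big(\omega,(\Omega_av_a)_a\big).
$$
A *solution* of $X=A_\lambda+P$ is a continuous curve of real points that satisfies $\dot w=\mathrm iX(w)$ coordinate by coordinate. The flow of $A_\lambda$ is isometric. So for reversible $P$ of finite norm, Duhamel's formula gives local existence, uniqueness and continuation in the usual way.

### 2.2 The abstract result

**Theorem 2.3 (A normal form at every scale).** *There is $\kappa_0\in(0,1/20)$, depending only on $J$ and $p$, with the following property. Put $\kappa_\nu=2^{-\nu}\kappa_0$ and $r_\nu=\kappa_\nu^4$. Let $0<\gamma\le1$ and $\lambda^0_j=j^2+\xi_j$, and let $P_0$ be a reversible field on $\Pi$ with*
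$$
|P_0|_{2,r_0}\le(\gamma\kappa_0)^3 .
$$
*Then there are a closed set $\tilde\Pi$ with $\operatorname{Meas}\tilde\Pi\ge1-C\gamma$, numbers $2=s_0>s_1>\dots>1$, reversible fields $X_\nu=A_{\lambda^\nu}+P_\nu$, and equivariant fields $F_\nu$, such that the following holds for $\xi\in\tilde\Pi$ and $\nu\ge0$. Set*
$$
U_\nu=\{|\operatorname{Re}\theta|_\infty<s_{\nu+1},\ \|v\|<r_\nu\},\qquad U_{-1}=\{|\operatorname{Re}\theta|_\infty<2,\ \|v\|<2r_0\}.
$$

*(1) The map $\Phi_\nu=\mathrm{id}+F_\nu$ is analytic from $U_\nu$ to $U_{\nu-1}$, and $F_\nu^\theta$ depends on $\theta$ only. On $U_\nu$,*
$$
|F_\nu^\theta|_\infty\le\gamma\kappa_\nu^2,\qquad\|F_\nu^v\|\le\gamma\kappa_\nu^6,\qquad\operatorname{Lip}F_\nu\le2\gamma\kappa_\nu^2 .
$$

*(2) The field $P_{\nu+1}$ is bounded and analytic on $U_\nu$, and $\Phi_\nu$ sends solutions of $X_{\nu+1}$ in $U_\nu$ to solutions of $X_\nu$.*

*(3) $|P_\nu|_{1,r_\nu}\le(\gamma\kappa_\nu)^3$, and $\omega^\nu=(\lambda^\nu_j)_{j\in J}$ converges to a Diophantine vector $\omega^\infty$.*

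*(4) As long as a solution of $X_{\nu+1}$ satisfies $\|v\|\le2\kappa_\nu^5$, one has*
$$
\big|\,\|v(t)\|^2-\|v(0)\|^2\big|\le C\gamma^3\kappa_\nu^{5M+10}\,|t| .
$$

## 3 Some discussions and ideas of the proof

In [CLY] the torus is found first, and a neighborhood of it is normalized afterwards. We normalize around an approximate torus at each scale $r_\nu$ and obtain the true torus as the limit. Initial data at distance $\delta$ are handled by the step with $\kappa_\nu^5\approx\delta$. Four observations keep the proof short.

*One elimination serves both purposes.* In the $v$-equation we remove every non-resonant term that has moderate Fourier index, bounded degree and at most one high-mode factor. What remains hardly changes $\|v\|$, which gives stability. Apart from a frequency correction, it also becomes smaller when the domain shrinks, which lets the iteration continue.

*The elimination is a contraction.* The change of variables has bounded degree and bounded Fourier support, so differentiating it loses no domain. Hence the nonlinear conjugacy equation can be solved exactly.

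*The angle equation needs little normalization.* Our maps need not be symplectic, so we can keep all $v$-dependent terms of that equation. The changes of variables are then close to the identity in the unscaled Lipschitz norm, which gives the constant $2$.

*Tameness needs no separate calculus.* It is encoded by the supremum over $K$ in Definition 2.1, and every estimate of compositions is made for one $K$ at a time.

Several ingredients come from earlier work.

- The splitting into low and high modes, the use of tame bounds to discard terms with several high modes, and the form of the non-resonance conditions are due to Bambusi–Grébert [BG]. They were brought to KAM tori in [CLY], whose measure argument we follow in §5.3.
- Exact elimination of non-resonant terms followed by rescaling is the renormalization scheme of Koch [Ko]. Koch–Kocić [KK1, KK2] extended it to general, including reversible, vector fields and to lower dimensional tori in finite dimension.
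- Linearly convergent KAM schemes are due to Rüssmann; see Pöschel [P].
- In finite dimension, Delshams–Gutiérrez [DG] and Giorgilli–Morbidelli [GM] obtained tori and effective stability from a common normal form construction.
- Reversible KAM theory, with angle transformations independent of the other variables, goes back to Moser [Mo]. For reversible PDEs, majorant norms of vector fields appear in [BBP], and Faou–Grébert [FG] used reversibility to control Sobolev norms near an equilibrium.

## 4 Properties of the norm

In this section $r$ is fixed and omitted from the norms.

**Lemma 4.1.** *Let $\sigma>0$ and $|F|_s,|F'|_s\le\sigma$. Then*
$$
|X\circ(\mathrm{id}+F)|_s\le|X|_{s+\sigma}, \tag{4.1}
$$
$$
\big|\big(DX\circ(\mathrm{id}+F)\big)\cdot Y\big|_s\le\sigma^{-1}|X|_{s+2\sigma}|Y|_s, \tag{4.2}
$$
$$
|X\circ(\mathrm{id}+F)-X\circ(\mathrm{id}+F')|_s\le\sigma^{-1}|X|_{s+2\sigma}|F-F'|_s. \tag{4.3}
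$$

*Proof.* Fix $K$ and $v\ge0$ with $\|v\|_{[K]}\le sr$. Put $s_1=s+\sigma$ and $v_1=v+\underline F^v(s,v)$, so that $\|v_1\|_{[K]}\le s_1r$. Expand $e^{k\cdot(\theta+F^\theta)}(v+F^v)^m$ and replace all coefficients by their norms. This bounds the majorant of $X\circ(\mathrm{id}+F)$ at $(s,v)$ by $\underline X(s_1,v_1)$, which proves (4.1).

For (4.2) we may assume $|Y|_s=1$. The same expansion bounds the majorant of the left side, componentwise, by $h'(0)$, where
$$
h(t)=\underline X\big(s_1+t,\ v_1+t\,\underline Y^v(s,v)\big).
$$
The Taylor coefficients of $h$ are nonnegative, so $h'(0)\le h(\sigma)/\sigma$. This proves (4.2). Integrating (4.2) along the segment from $F'$ to $F$ gives (4.3). ∎

**Lemma 4.2.** *Let $s,N\ge1$ and $0<\beta\le1$. Suppose that each term of $R^v$ has $|k|>L$, or $|m|>d$, or $\sum_{|a|>N}m_a\ge2$. Then at real points with $\|v\|\le\beta r$,*
$$
\|R^v(\theta,v)\|\le\big(e^{-L}+\beta^d+N^{1-p}\big)\,r\,|R|_s .
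$$

*Proof.* Write $|v|=(|v_a|)_a$. The terms of the first kind are bounded componentwise by $e^{-L}\underline R^v(s,|v|)$. Those of the second kind are bounded by $\beta^d\underline R^v(s,|v|/\beta)$. For both, use the norm with $K=1$.

For the third kind put $\mu=N^{1-p}$. Let $v'_a=|v_a|$ for $|a|\le N$, and $v'_a=|v_a|/\mu$ for $|a|>N$. These terms are bounded componentwise by $\mu^2\underline R^v(s,v')$. The definition of $\rho_N$ gives $\|v'\|_{[N]}\le\|v\|\le r$ and $\|\cdot\|\le\mu^{-1}\|\cdot\|_{[N]}$. Using the norm with $K=N$, their contribution is at most $\mu r|R|_s$. ∎

## 5 Proof of Theorem 2.3

### 5.1 Iterative constants and the homological operator

Put $d=5M$, $\tau=d+9$ and $q=2\tau+3$. Then $qd=50M^2+105M\le p-1$. Define
$$
\eta_\nu=(\gamma\kappa_\nu)^3,\qquad N_\nu=\kappa_\nu^{-1/q},\qquad L_\nu=N_\nu^{1/n},\qquad\sigma_\nu=6/L_\nu,\qquad s_{\nu+1}=s_\nu-3\sigma_\nu .
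$$
In this section the constants $C$ do not depend on $\kappa_0$. We take $\kappa_0<1/20$ so small that
$$
N_0>\max J,\qquad\sum_\nu3\sigma_\nu<1,\qquad3\kappa_0^3(n+d+1)\le\tfrac12,
$$
and that (5.5) below holds. The index $\nu$ is dropped when no confusion can arise.

The homological operator $\mathcal LF=DF\cdot A_\lambda-DA_\lambda\cdot F$ multiplies the term $e^{k\cdot\theta}v^m$ of the component $b$ by $\ell\cdot\lambda$, where
$$
\ell_j=k_j\quad(j\in J),\qquad\ell_j=m_j-m_{-j}-\delta_{b,j}+\delta_{b,-j}\quad(j\notin J).
$$
For an angle component the Kronecker symbols are zero. Call a term *resonant* if $\ell=0$. Call it *removable* if $\ell\ne0$, $|k|\le L$, and one of the following holds:

- it lies in an angle component and $m=0$;
- it lies in a $v$-component, $|m|\le d$, and $\sum_{|a|>N}m_a\le1$.

The vector $\ell$ of a removable term belongs to
$$
\Lambda_\nu=\Big\{\ell\ne0:\ \sum_{j\in J}|\ell_j|\le L,\quad\sum_{j\notin J}|\ell_j|\le d+1,\quad\sum_{j>N}|\ell_j|\le2\Big\}.
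$$

The involution $S$ pairs each term with a term whose vector is $-\ell$, and it preserves removability. In a reversible field, paired coefficients are equal in the angle components and opposite in the $v$-components. In an equivariant field it is the other way round. Hence dividing by $\ell\cdot\lambda$ turns the removable part of a reversible field into an equivariant field.

A resonant term in a component $v_j$ with $j\in J$ is paired with itself. We conclude:

**(R)** *A reversible field has no resonant terms in the components $v_j$, $j\in J$. A resonant term in any other component $v_b$ equals $v_b$ times a real coefficient times a product of factors $v_j$ $(j\in J)$ and $v_jv_{-j}$ $(j\notin J)$. These factors are real at real points.*

### 5.2 Iterative lemma

Start with $\Pi_0=\Pi$. Suppose that $\lambda=\lambda^\nu$ and a reversible field $P=P_\nu$ are given on a closed set $\Pi_\nu$, with
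$$
\sup_j|\lambda_j-j^2-\xi_j|_*\le2\sum_{\mu<\nu}\eta_\mu\quad(\le3\eta_0),\qquad|P|_{s,r}\le\eta. \tag{5.1}
$$
Define the closed set
$$
\Pi_{\nu+1}=\{\xi\in\Pi_\nu:\ |\ell\cdot\lambda(\xi)|\ge\gamma N^{-\tau}\text{ for all }\ell\in\Lambda_\nu\}. \tag{5.2}
$$

**Lemma 5.1.** *On $\Pi_{\nu+1}$ there are an equivariant field $F$ with only removable terms and a reversible field $G$ with no removable terms such that*
$$
(A_\lambda+P)\circ(\mathrm{id}+F)=(I+DF)\cdot(A_\lambda+G), \tag{5.3}
$$
$$
|F|_{s,r}\le\sigma\gamma\kappa^2,\qquad|G|_{s-2\sigma,r}\le2\eta. \tag{5.4}
$$
*Moreover $A_\lambda+G=A_{\lambda^{\nu+1}}+P_{\nu+1}$, where $\lambda^{\nu+1}$ and $P_{\nu+1}$ satisfy (5.1) at step $\nu+1$.*

*Proof.* **Step 1. The linear estimate.** Put $s'=s-2\sigma$. For a reversible field $W$, let $W^\flat$ be its removable part, and put
$$
F(W)=\mathcal L^{-1}W^\flat,\qquad G(W)=W-W^\flat .
$$
For $\ell\in\Lambda_\nu$ we have $\operatorname{Lip}(\ell\cdot\lambda)\le2|\ell|\le CN$. So (5.2) gives $|(\ell\cdot\lambda)^{-1}|_*\le C\gamma^{-2}N^{2\tau+1}$.

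Removable terms have $|k|\le L$ and $|m|\le d$. Hence passing from $s'$ to $s$ costs a factor of at most $e^{2\sigma L}2^d=e^{12}2^d$. Since $\sigma\ge1/N$ and $\kappa^{-1}=N^{2\tau+3}$, for $\kappa_0$ small we get
$$
|F(W)|_s\le C\gamma^{-2}N^{2\tau+1}|W|_{s'}\le B|W|_{s'},\qquad B:=\frac{\sigma}{2\gamma^2\kappa}. \tag{5.5}
$$

**Step 2. The fixed point.** Since $A_\lambda$ is affine, (5.3) is equivalent to
$$
\mathcal LF+G=P\circ(\mathrm{id}+F)-DF\cdot G .
$$
So it suffices to find a fixed point of
$$
\Gamma(W)=P\circ(\mathrm{id}+F(W))-DF(W)\cdot G(W)
$$
in the ball of reversible fields with $|W|_{s'}\le2\eta$. The field $\Gamma(W)$ is reversible because $F(W)$ is equivariant. On the ball, $|F(W)|_s\le2\eta B=\sigma\gamma\kappa^2$. Lemma 4.1 therefore gives
$$
|\Gamma(W)|_{s'}\le\eta+\gamma\kappa^2\cdot2\eta\le2\eta,
$$
$$
|\Gamma(W)-\Gamma(W')|_{s'}\le\sigma^{-1}(\eta B+2\eta B+2\eta B)\,|W-W'|_{s'}=\tfrac52\gamma\kappa^2\,|W-W'|_{s'} .
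$$
Thus $\Gamma$ is a contraction, and its fixed point yields (5.3) and (5.4).

**Step 3. The new perturbation.** Collect the resonant terms of $G$ that have degree $0$ in an angle component or degree at most $1$ in a $v$-component. By (R) and reversibility they form a field $A_{\hat\lambda}$. Testing the norm of $G$ on multiples of the coordinate vectors gives $|\hat\lambda_j|_*\le2\eta$. Put
$$
\lambda^{\nu+1}=\lambda+\hat\lambda,\qquad P_{\nu+1}=G-A_{\hat\lambda}.
$$
Every term of $P_{\nu+1}$ has $|k|>L$, or has degree at least $1$ in an angle component, or has degree at least $2$ in a $v$-component.

Now pass from $(s',r)$ to $(s_{\nu+1},r_{\nu+1})=(s'-\sigma,r/16)$, comparing the new majorant at $v$ with the old one at $16v$. In the norm, an angle term gains the factor $e^{-\sigma|k|}16^{-|m|}$, and a $v$-term gains $e^{-\sigma|k|}16^{1-|m|}$. Since $e^{-\sigma L}=e^{-6}<16^{-2}$, all these factors are at most $1/16$. Hence
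$$
|P_{\nu+1}|_{s_{\nu+1},r_{\nu+1}}\le2\eta/16=\eta_{\nu+1}.\qquad∎
$$

### 5.3 The measure estimate

**Lemma 5.2.** $\operatorname{Meas}(\Pi_\nu\setminus\Pi_{\nu+1})\le C\gamma/N_\nu$.

*Proof.* Only those $\ell\in\Lambda_\nu$ matter for which $|\ell\cdot\lambda|\le1$ somewhere. For these, (5.1) gives $|\sum_{j>N}\ell_jj^2|\le CN^2$.

If $\ell$ has a nonzero entry beyond $N$, this sum has the form $\pm i^2$, $\pm(i^2+j^2)$, or $\pm(i^2-j^2)$ with $i\ne j$. Its modulus is then at least the largest index involved. So $\ell$ is supported in $[1,CN^2]$, and the number of such $\ell$ is at most
$$
(2L+1)^n(2N+1)^{d+1}(CN^2)^2\le CN^{d+6}.
$$

Fix one of them and choose $j$ with $|\ell_j|$ maximal, so that $|\ell|\le(n+d+1)|\ell_j|$. If $\xi,\xi'\in\Pi_\nu$ differ only in the $j$-th coordinate, (5.1) gives
$$
|\ell\cdot\lambda(\xi)-\ell\cdot\lambda(\xi')|\ge(|\ell_j|-3\eta_0|\ell|)\,|\xi_j-\xi_j'|\ge\tfrac12|\xi_j-\xi_j'| .
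$$
So on each line in the direction $\xi_j$, the set excluded by $\ell$ has diameter at most $4\gamma N^{-\tau}$. The variable $\xi_j$ ranges over an interval of length $1/j\ge1/(CN^2)$. By Fubini's theorem, $\ell$ excludes a set of measure at most $C\gamma N^{2-\tau}$. Summing over $\ell$ gives $C\gamma N^{d+8-\tau}=C\gamma/N$. ∎

### 5.4 End of the proof

Apply Lemma 5.1 for $\nu=0,1,\dots$ and put $\tilde\Pi=\bigcap\Pi_\nu$. Lemma 5.2 gives $\operatorname{Meas}\tilde\Pi\ge1-C\gamma$.

*Proof of (1).* Removable angle terms have $m=0$, so $F^\theta$ depends on $\theta$ only. The bounds on $F^\theta$ and $F^v$ and the inclusion $\Phi_\nu(U_\nu)\subset U_{\nu-1}$ follow from (5.4).

The convex set $U_\nu$ lies inside the domain of the bound (5.4) for $F$, with margins $\sigma$ in $\theta$ and $\sigma r$ in $v$. Cauchy's estimate bounds $\partial_\theta F^\theta$, $\partial_\theta F^v$ and $\partial_vF^v$ by $\gamma\kappa^2$. Since $\partial_vF^\theta=0$, the Lipschitz bound follows.

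*Proof of (2).* The field $P_{\nu+1}$ consists of terms of $G$, so it is bounded and analytic on $U_\nu$. Let $w(t)$ solve $X_{\nu+1}=A_\lambda+G$ in $U_\nu$. Differentiating a component $F^b(w(t))$ term by term gives
$$
\mathrm i\,(\mathcal LF+DA_\lambda\cdot F+DF\cdot G)^b(w(t)).
$$
For fixed $b$, the moduli of the terms of this series have a sum that is bounded uniformly in $t$. This follows from $|\mathcal LF|_{s-2\sigma,r}\le2\eta$, from (5.4), and from the proof of (4.2). Fubini's theorem thus justifies the differentiation. By (5.3), $\Phi_\nu(w(t))$ solves $X_\nu$.

*Proof of (3).* The bound on $P_\nu$ is contained in (5.1). Also $|\omega^{\nu+1}-\omega^\nu|_\infty\le2\eta_\nu$, so the limit $\omega^\infty$ exists. Given $k\ne0$, take the least $\nu$ with $|k|\le L_\nu$. By (5.2),
$$
|k\cdot\omega^\infty|\ge\gamma N_\nu^{-\tau}-3L_\nu\eta_\nu\ge\tfrac12\gamma N_\nu^{-\tau}\ge c\,|k|^{-n\tau},
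$$
with $c>0$ independent of $k$.

*Proof of (4).* Along a solution of $X_{\nu+1}=A_\lambda+G$,
$$
\tfrac{d}{dt}|v_b|^2=2\operatorname{Re}\big(\mathrm i\,\bar v_bX_{\nu+1}^b\big).
$$
By (R), neither $A_\lambda$ nor the resonant terms of $G$ contribute. Let $R$ be the non-resonant part of $G$. None of its terms is removable, so Lemma 4.2 applies with $\beta=2\kappa$. We have $e^{-L}\le C\kappa^d$ and $N^{1-p}=\kappa^{(p-1)/q}\le\kappa^d$. Therefore
$$
\|R^v\|\le C\kappa^dr\eta=C\gamma^3\kappa^{5M+7}.
$$
Integrate in time, sum over $b$ with the weights of $\|\cdot\|^2$, and use the Cauchy–Schwarz inequality with $\|v\|\le2\kappa^5$. This gives (4) and completes the proof of Theorem 2.3. ∎

## 6 Proof of Theorem 1.1

Fix $\kappa_0$ from Theorem 2.3, and put $\gamma=\varepsilon^{1/4}$ and $\delta_0=\kappa_0^5$. Throughout, $\varepsilon$ is small in terms of $J$ and $p$.

**Step 1. The equation as a reversible field.** Equation (1.1) reads
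$$
\dot u_j=\mathrm i(\lambda^0_ju_j-\varepsilon f_j),\qquad f_j=\sum_{k,l,m}c_{jklm}u_ku_l\bar u_m,\qquad c_{jklm}=\int_0^\pi\phi_j\phi_k\phi_l\phi_m\,dx .
$$
The $c_{jklm}$ are real and bounded, and they vanish unless $j=\pm k\pm l\pm m$.

Substitute (2.1), and put $g_j=e^{-\theta_j}f_j$ for $j\in J$ and $g_j=f_j$ for $j\notin J$. These series have real coefficients, so $\bar g_j=g_j\circ S$ at real points. The equation becomes $\dot w=\mathrm i(A_{\lambda^0}+P_0)(w)$, where
$$
P_0^{\theta_j}=-\varepsilon\,\frac{g_j+g_j\circ S}{2(\zeta_j+v_j)},\qquad P_0^{v_j}=-\varepsilon\,\frac{g_j-g_j\circ S}{2}\qquad(j\in J),
$$
$$
P_0^{v_j}=-\varepsilon g_j,\qquad P_0^{v_{-j}}=\varepsilon\,g_j\circ S\qquad(j\notin J).
$$
This field is reversible and independent of $\xi$.

To bound it, let $v\ge0$ and $\|v\|_{[K]}\le2r_0$. Define an even sequence $V$ on $\mathbb Z$ by $V_0=0$, by $V_j=e^2(\zeta_j+v_j)$ for $j\in J$, and by $V_j=v_j+v_{-j}$ for $j\in\mathbb N\setminus J$. At $(2,v)$, the majorants of $g_j$ and $g_j\circ S$ are at most $C(V*V*V)_j$, and that of $(\zeta_j+v_j)^{-1}$ is at most $2$.

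The weight $\rho_K$ is increasing, with $j\le\rho_K(j)\le j^p$ and $\rho_K(3j)\le3^p\rho_K(j)$. Young's inequality thus gives, uniformly in $K$,
$$
\|\rho_K\cdot(V*V*V)\|_{\ell^2}\le C\|V\|_{\ell^1}^2\,\|\rho_KV\|_{\ell^2}\le C .
$$
Hence $|P_0|_{2,r_0}\le C\varepsilon/r_0\le(\gamma\kappa_0)^3$ for small $\varepsilon$. So Theorem 2.3 applies. Fix $\xi\in\tilde\Pi$.

**Step 2. The torus.** Let $\Psi_\nu=\Phi_0\circ\dots\circ\Phi_\nu:U_\nu\to U_{-1}$ and $\Psi_{-1}=\mathrm{id}$. By Theorem 2.3(1), the angle component of $\Psi_\nu$ depends on $\theta$ only, and
$$
\operatorname{Lip}(\Psi_\nu-\mathrm{id})\le\prod_{\mu\ge0}(1+2\gamma\kappa_\mu^2)-1\le\gamma. \tag{6.1}
$$
Put $E_\nu(\theta)=\Psi_\nu(\theta,0)$. Then
$$
E_\nu(\theta)=\Psi_{\nu-1}\big(\theta+F_\nu^\theta(\theta),\ F^v_\nu(\theta,0)\big), \tag{6.2}
$$
so $\|E_\nu-E_{\nu-1}\|\le4\gamma\kappa_\nu^2$ for $|\operatorname{Re}\theta|_\infty<1$. Thus $E_\nu$ converges to an analytic map $E$.

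The difference $E(\theta)-(\theta,0)$ is periodic, $\gamma$-Lipschitz and bounded by $C\gamma$. Hence $\chi\circ E$ embeds the real $n$-torus analytically in $H_0^p$. Let $\mathcal T_\xi$ be its image, and let $\mathcal T_\nu$ be the image of the real torus under $\chi\circ E_\nu$.

The map $\theta\mapsto\theta+F^\theta_\nu(\theta)$ sends $\mathrm i\mathbb R^J$ onto itself, because $\operatorname{Lip}F_\nu<1$. By (6.2), the Hausdorff distance between $\mathcal T_\nu$ and $\mathcal T_{\nu-1}$ is therefore at most $C\gamma\kappa_\nu^6$. Summing, we get
$$
\operatorname{dist}_{\mathrm{Hausdorff}}(\mathcal T_\nu,\mathcal T_\xi)\le C\gamma\kappa_\nu^6. \tag{6.3}
$$

To prove invariance, let $w_\nu(t)$ be the solution of $X_{\nu+1}$ starting at a real point $(\theta,0)$. By Theorem 2.3(3), on any bounded time interval and for large $\nu$, it stays in $\|v\|<r_{\nu+1}$ and satisfies
$$
\|w_\nu(t)-(\theta+\mathrm i\omega^{\nu+1}t,0)\|\le2(\gamma\kappa_{\nu+1})^3|t| .
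$$
By Theorem 2.3(2), $\chi\Psi_\nu(w_\nu(t))$ solves (1.1). By (6.1) these solutions converge in $H_0^p$, locally uniformly in $t$, to $\chi E(\theta+\mathrm i\omega^\infty t)$. Passing to the limit in Duhamel's formula shows that this curve also solves (1.1). This proves (a).

**Step 3. Stability.** Let $0<\delta<\delta_0$ and $\operatorname{dist}(u(0),\mathcal T_\xi)\le\delta$. Choose $\nu$ with
$$
\kappa_\nu^5/32<\delta\le\kappa_\nu^5 .
$$
By (6.3), $\mathcal T_\nu$ and $\mathcal T_\xi$ are within Hausdorff distance $C\gamma\delta$. So there is a real point $w'=\Psi_\nu(\theta^\circ,0)$ with
$$
\|u(0)-\chi(w')\|_p\le(1+C\gamma)\delta\le2\delta .
$$
The coefficients of $\chi(w')$ with index in $J$ have modulus at least $1/2$. Hence $u(0)=\chi(w'')$ for a real point $w''$ whose angles differ from those of $w'$ by at most $7\delta$. By (2.2), the $v$-components of $w''$ and $w'$ differ by at most $(1+C\gamma)\delta$. In particular $\|w''-w'\|\le9\delta$.

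Consider the ball of real points with center $(\theta^\circ,0)$ and radius $18\delta<r_\nu$. By (6.1), the map $w\mapsto w''-(\Psi_\nu-\mathrm{id})(w)$ is a contraction of this ball. Its fixed point $w(0)$ satisfies $\Psi_\nu(w(0))=w''$ and
$$
\|w(0)-(\theta^\circ,0)-(w''-w')\|\le18\gamma\delta .
$$
Therefore $\|v(0)\|\le(1+C\gamma)\delta$.

Let $w(t)=(\theta(t),v(t))$ be the solution of $X_{\nu+1}$ starting at $w(0)$. As long as $\|v\|\le2\delta$ and $|t|\le\delta^{-M}$, Theorem 2.3(4) gives
$$
\|v(t)\|^2\le\|v(0)\|^2+C\gamma^3\delta^{M+2}|t|\le(1+C\gamma)\delta^2<4\delta^2 .
$$
By continuity, the solution exists and obeys this bound for all $|t|\le\delta^{-M}$. By Theorem 2.3(2) and uniqueness for (1.1) in $H_0^p$, we have $u(t)=\chi\Psi_\nu(w(t))$.

Finally, the points $\Psi_\nu(\theta,v)$ and $\Psi_\nu(\theta,0)$ have the same angles. So (2.2) and (6.1) give $\operatorname{dist}(u(t),\mathcal T_\nu)\le(1+\gamma)\|v(t)\|$. Together with (6.3), this yields
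$$
\operatorname{dist}(u(t),\mathcal T_\xi)\le(1+C\gamma)\delta\le2\delta\qquad\text{for all }|t|\le\delta^{-M}.
$$
This proves (b). ∎
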